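\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sJ}{\mathsf J}
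\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nt}{\nabla^{\top}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[Large surface tension and ill-prepared data]{The free boundary Euler equations with large surface tension and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional drop of ideal fluid whose coefficient of surface tension $\kappa$ tends to infinity. The initial velocity is an arbitrary divergence free field in $H^s$, $s>\frac52$, and the initial boundary is within $O(\kappa^{-1/2})$ of a sphere. We prove that, for large $\kappa$, the motion exists on any compact part of the lifespan of the corresponding Euler flow in the fixed ball. The particle trajectories converge to those of that flow in $H^s$, and at the optimal rate $\kappa^{-1/2}$ in $L^2$. The velocity differs from its limit by fast capillary waves, which we describe up to an error tending to zero in $H^s$.
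\end{abstract}
\keywords{large surface tension, free boundary, Euler equations, singular limit, resonances}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A drop of incompressible inviscid fluid, surrounded by vacuum and held together by surface tension, moves according to
\begin{equation}\label{free}
\begin{cases}
\ddot\eta=-\nabla p\circ\eta & \text{in } B,\\
\dive u=0 & \text{in } \Om(t),\\
p=\kappa\cA & \text{on } \Ga(t).
\end{cases}
\end{equation}
The particles are labeled by the unit ball $B\subset\RR^3$, and $\eta(t,x)$ is the position of the particle $x$ at time $t$. The drop is $\Om(t)=\eta(t)(B)$, with boundary $\Ga(t)$. The velocity is $u=\dot\eta\circ\eta^{-1}$, the pressure is $p$, and $\kappa>0$ is the coefficient of surface tension. The mean curvature $\cA$ is the sum of the principal curvatures, so $\cA=2$ on the sphere $S=\partial B$.

When $\kappa$ is large the boundary is stiff, and one expects $\eta$ to be close to a curve $\zeta(t)$ of volume preserving diffeomorphisms of $B$ solving the Euler equations in the fixed ball,
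\begin{equation}\label{Euler}
\ddot\zeta=-\nabla\varpi\circ\zeta,\qquad \zeta(0)=\id,\qquad\dot\zeta(0)=\vt_0 .
\end{equation}
We write $\vt=\dot\zeta\circ\zeta^{-1}$. Disconzi and Ebin \cite{DE} proved this convergence in $H^s$ under three restrictions. The time interval is short, $s>\frac72$, and the data are \emph{well prepared}: the drop starts as a ball, and the gradient part of its initial velocity is $O(\kappa^{-1/2})$ in $H^s$. We remove all three.

\medskip
\textbf{Theorem (Main result; theorem \ref{main} is the precise version).}
{\it Let $s>\frac52$. Take initial velocities that converge in $H^s$, with no smallness condition, and initial boundaries within $O(\kappa^{-1/2})$ of a sphere. Then, for large $\kappa$, the solution of \eqref{free} exists on any closed time interval on which the solution of \eqref{Euler} exists, and $\eta\to\zeta$ there. The difference $\dot\eta-\dot\zeta$ is asymptotic to a superposition of capillary waves with frequencies of order $\sqrt\kappa$.}
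\medskip

In Eulerian coordinates, with $D_t=\partial_t+u\cdot\nabla$, the system \eqref{free} reads
\begin{equation}\label{eulerian}
D_tu=-\nabla p,\ \ \dive u=0\ \text{ in }\Om(t),\qquad p=\kappa\cA\ \text{ on }\Ga(t),\qquad D_t\text{ is tangent to }\bigcup_t\{t\}\times\Ga(t).
\end{equation}

The precise statement requires some definitions. Throughout,
\[
\ve=\kappa^{-1/2}\le1 .
\]
For a small function $\rho$ on $S$, with harmonic extension $\tilde\rho$ to $B$, let
\[
\Phi_\rho(x)=(1+\tilde\rho(x))\,x,\qquad \Om_\rho=\Phi_\rho(B),\qquad \Ga_\rho=\{(1+\rho(\theta))\theta:\theta\in S\}.
\]
We identify functions on $\Om_\rho$ and $\Ga_\rho$ with their compositions with $\Phi_\rho$, and we measure Sobolev norms $\|\cdot\|_a$ on $B$ and $S$. We write $I=P+Q$ for the Helmholtz decomposition on $B$: the field $Qu$ is a gradient, and $Pu$ is divergence free and tangent to $S$.

\begin{definition}
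A \emph{state} is a pair $U=(h,u)$, where $h$ is a function on $S$ and $u$ is a vector field on $\Om_\rho$, $\rho=\ve h$. Its $H^s$ norm is $\|U\|_s=\|h\|_{s+1}+\|u\|_s$. It is \emph{admissible} if $\|\rho\|_{7/2}\le c_0$, where $c_0=c_0(s)$ is a small constant, $u$ is divergence free in $\Om_\rho$, and
\begin{equation}\label{normal}
|\Om_\rho|=|B|,\qquad\int_{\Om_\rho}x=0,\qquad\int_{\Om_\rho}u=0 .
\end{equation}
A \emph{solution of class $H^s$} is a curve of admissible states, bounded in $H^s$, that solves \eqref{eulerian} with $\Om(t)=\Om_{\rho(t)}$ and $p$ bounded in $H^{s-1/2}$. Its motion $\eta$ is normalized by $\eta(0)=\Phi_{\rho(0)}$.
\end{definition}

The conditions \eqref{normal} are preserved by the flow. They can be arranged by a dilation, a translation and a Galilean transformation.

Let $\cY_l$ be the space of spherical harmonics of degree $l$, and let $f_l$ be the component of $f$ in $\cY_l$. Let $\cZ^s$ consist of the complex valued $z\in H^s(S)$ with $z_0=z_1=0$. For $z\in\cZ^s$ define
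\[
(\La z)_l=\la_lz_l,\qquad\la_l=\sqrt{l(l-1)(l+2)},
\]
\[
\cW z=(\cW_1z,\cW_2z)=\sum_{l\ge2}\Big(\frac{\operatorname{Re}z_l}{\sqrt{(l-1)(l+2)}},\ \frac1{\sqrt l}\nabla\big(|x|^l\operatorname{Im}z_l(x/|x|)\big)\Big).
\]
Then $\|\cW z\|_s\simeq\|z\|_s$, and the curves $\cW(e^{-it\La/\ve}z)$ are Rayleigh's linear oscillations of the drop \cite{Ray}.

\begin{theorem}\label{main}
Let $s>\frac52$, and let $\vt_0\in H^s(B)$ be divergence free and tangent to $S$. Let $[0,T_*)$ be the maximal interval of existence of the $H^s$ solution of \eqref{Euler}, and fix any $T<T_*$. Let $U_{0\kappa}=(h_{0\kappa},u_{0\kappa})$ be admissible states, bounded in $H^s$, such that $Pu_{0\kappa}\to\vt_0$ in $L^2$ as $\kappa\to\infty$.

1) For all large $\kappa$ there is a unique solution $U_\kappa$ of class $H^s$ on $[0,T]$ with initial state $U_{0\kappa}$. It is continuous in $H^s$. With $C$ independent of $\kappa$ and of $t\in[0,T]$, it satisfies $\|U_\kappa(t)\|_s\le C$ and
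\begin{equation}\label{rate}
\|Pu_\kappa(t)-\vt(t)\|_0+\|\eta_\kappa(t)-\zeta(t)\|_0\le C\big(\kappa^{-1/2}+\|Pu_{0\kappa}-\vt_0\|_0\big).
\end{equation}

2) Suppose in addition that $U_{0\kappa}$ converges in $H^s$. The limit is $(0,\vt_0)+\cW\xi_0$ for a unique $\xi_0\in\cZ^s$. The resonant system \eqref{res} below has a unique solution $\xi\in C([0,T];\cZ^s)$ with $\xi(0)=\xi_0$, and $\|\xi(t)\|_0=\|\xi_0\|_0$. As $\kappa\to\infty$, in $C([0,T];H^s)$,
\begin{gather}
U_\kappa-(0,\vt)-\cW\big(e^{-i\sqrt\kappa\,t\La}\xi\big)\to0,\label{convU}\\
\eta_\kappa\to\zeta,\qquad\dot\eta_\kappa-\dot\zeta-\cW_2\big(e^{-i\sqrt\kappa\,t\La}\xi\big)\circ\zeta\to0 .\label{conveta}
\end{gather}
\end{theorem}

\begin{remark}
The solution of \eqref{Euler} is provided by \cite{EM,BB}, and $s>\frac52$ is the classical range for that problem. In theorem \ref{main}, $\kappa$ may also run through a sequence.
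\end{remark}

\begin{remark}
In \cite{DE} the initial boundary has constant mean curvature, so it is a sphere by Aleksandrov's theorem. The convergence theorem of \cite{DE} is therefore contained in the case $h_{0\kappa}=0$, $\xi_0=0$. (There the mean of $u_{0\kappa}$ tends to zero, and a Galilean transformation removes it.) That paper also proves local existence for arbitrary smooth domains, which we do not revisit.
\end{remark}

\begin{remark}
The scale $\kappa^{-1/2}$ for the boundary is forced if the velocity is to stay bounded. Let $X$ be a smooth divergence free field on $\RR^3$, let $N$ be the outer unit normal, and let $G(t)=\int_{\Ga(t)}\cA\,X\cdot N=\int_{\Ga(t)}\dive_\Ga X$. Then
\[
\frac{d}{dt}\int_{\Om(t)}u\cdot X=\int_{\Om(t)}u\cdot(u\cdot\nabla X)-\kappa G .
\]
If the domains, their surface areas and the $C^1$ norms of $u$ are bounded on $[0,T]$, then $\dot G=O(1)$. Integration over $[0,\kappa^{-1/2}]$ gives $G(0)=O(\kappa^{-1/2})$. So the initial mean curvature is constant up to $O(\kappa^{-1/2})$, in a weak sense.
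\end{remark}

The time interval, the rate and the wave term in theorem \ref{main} are all sharp.

\begin{corollary}\label{sharp}
(a) For data as in theorem \ref{main}, solutions that are bounded in $H^s$ on $[0,T]$, uniformly in large $\kappa$, exist if and only if $T<T_*$.

(b) In part 2) of theorem \ref{main}, if $\xi_0\ne0$ then $\liminf_{\kappa\to\infty}\sqrt\kappa\,\sup_{[0,T]}\|\eta_\kappa-\zeta\|_0>0$.

(c) In part 2), $\int_0^T\|\dot\eta_\kappa-\dot\zeta\|_0^2\,dt\to\frac T2\|\xi_0\|_0^2$. In particular, $\dot\eta_\kappa\to\dot\zeta$ in $C([0,T];H^s)$ if and only if $\xi_0=0$.
\end{corollary}

After rescaling time, the case $\vt_0=0$ shows that small irrotational oscillations of size $\epsilon$ outlive the time $O(1/\epsilon)$ given by energy estimates.

\begin{corollary}\label{drop}
Let $\kappa=1$, $s>\frac52$ and $T>0$. For all sufficiently small $\epsilon$, every admissible irrotational state with $\|\rho_0\|_{s+1}+\|u_0\|_s\le\epsilon$ gives rise to a solution of class $H^s$ on $[0,T/\epsilon]$.
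\end{corollary}

For fixed $\kappa$, local existence for \eqref{free} was proved by Coutand and Shkoller \cite{CS}. Geometric a priori estimates were found by Shatah and Zeng \cite{SZ}, and section \ref{sec_system} is a version of their equation for the mean curvature in which the size of each term in $\kappa$ is tracked. Disconzi, Kukavica and Tuffaha \cite{DKT} obtained a priori estimates for velocities in $H^{5/2+\delta}$. For irrotational drops near the sphere, Shao \cite{Shao2} gave a paradifferential proof of local well-posedness at the regularity considered here.

The limit $\kappa\to\infty$ was studied in \cite{DE2d} in two dimensions and in \cite{DE} in three, in the spirit of Ebin's theory of strong constraining forces \cite{Eb}. We know of no later improvement. M\'esognon-Gireau \cite{MG} treated the related rigid lid limit for irrotational water waves. Our treatment of the oscillations follows the filtering method of Schochet \cite{Sch} and Grenier \cite{Gr}. Splitting a limit system along its resonances in order to solve it globally is an idea used by Babin, Mahalov and Nicolaenko \cite{BMN} for rotating fluids; see also Masmoudi \cite{Ma} for acoustic waves. Berti, Feola and Franzoi \cite{BFF} control finitely many resonant triads of water waves by conservation of energy. On $\mathbb T^2$, long lifespans are known for almost all values of the physical parameters \cite{IP,FMM}, but the frequencies of a drop contain no such parameter.

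Quadratic resonances of a drop were studied formally by Natarajan and Brown \cite{NB}. Shao \cite{Shao1} related the frequencies $\la_l$ to integral points on elliptic curves. He conjectured a lifespan $\epsilon^{-1-\alpha}$ for small irrotational drops, provided there are only finitely many resonances. Corollary \ref{drop} is unconditional, but it gives no power gain and does not settle that conjecture.

\begin{notation}
On $S$ we use the norms $\|f\|_a^2=\sum_l(1+l)^{2a}\|f_l\|_{L^2}^2$. The symbols $\nabla$, $\dive$, $\curl$, $\Delta$ refer to the Euclidean coordinates of $\Om_\rho$ unless stated otherwise, and $D$ is the derivative on $B$. On $\Ga=\Ga_\rho$ we have the tangential gradient $\nt$, the Laplacian $\Delta_\Ga=\nt_i\nt_i$, the second fundamental form $\II=\nt N$ and the $L^2(\Ga)$ pairing $\langle\cdot,\cdot\rangle$. The harmonic extension from $\Ga$ to $\Om_\rho$ is $\cH$, and $\cN=N\cdot\nabla\cH$. The operators of the round sphere carry the subscript $S$. We put $R=1+\rho$, and repeated indices are summed.
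\end{notation}

\subsection{Organization of the paper}
Section \ref{sec_aux} lists the known results that we use, and section \ref{sec_states} treats admissible states. In section \ref{sec_system} we derive a system for the curvature, and in section \ref{sec_uniform} we estimate it uniformly in $\kappa$. Section \ref{sec_unique} deals with uniqueness and continuation. The limit equations are found in section \ref{sec_limit}. The two parts of theorem \ref{main} are proved in sections \ref{sec_exist} and \ref{sec_conv}.

\subsection{The role of resonances}
For ill-prepared data the waves have velocity of order one. They interact on the time scale of the Euler flow whenever $\la_a+\la_b=\la_c$, and this does happen: $2\la_5=\la_8$ and $2\la_{10}=\la_{16}$. To reach the time $T_*$ we must rule out a cascade along such triads, whose full list is not known.

We do this without solving the resonance equation. Resonant degrees $l$ share the square-free part of $l(l-1)(l+2)$, and by Siegel's theorem each of the resulting classes is finite. The limit system decouples along the classes. Finitely many classes are controlled by the energy. The others contain only high degrees, so they are small in a norm below $H^s$, and our uniform estimates depend only on such a norm.

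\section{Auxiliary results}\label{sec_aux}

The following product estimates can be found in \cite[Chapter 2]{BCD}; they pass to $B$ by extension and to $S$ by charts. Let $n=3$ on $B$, $n=2$ on $S$, and $b>n/2$. Then, for some $\delta=\delta(a,b)>0$,
\begin{align}
\|cf\|_a&\le C\|c\|_b\|f\|_a, && 0\le a\le b\quad(|a|\le b\text{ on }S),\label{mult}\\
\|cf\|_a&\le C\|c\|_{L^\infty}\|f\|_a+C\|c\|_b\|f\|_{a-\delta}, && 0<a\le b.\label{tame}
\end{align}
On $S$ we also have
\begin{equation}\label{prod}
\|fg\|_c\le C\|f\|_a\|g\|_b\qquad\text{if }0\le c\le\min\{a,b\}\text{ and }c<a+b-1 .
\end{equation}
We use \eqref{mult}, the trace theorem and Moser's estimate for smooth functions of $H^b$ functions without comment.

For $0<\tau\le1$ consider the $K$-functional
\[
\|f\|_{a,\tau}=\inf\{\|f_0\|_a+\tau\|f_1\|_{a+1/2}: f=f_0+f_1\}\le\min\{\|f\|_a,\tau\|f\|_{a+1/2}\},
\]
and for states let $\|U\|_{a,\tau}=\|h\|_{a+1,\tau}+\|u\|_{a,\tau}$. We use these norms as frequency envelopes are used in \cite{ABITZ}. They have the following standard properties; see \cite{BL} for the first three.
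\begin{itemize}
\item[(K1)] A linear operator bounded $H^a\to H^b$ and $H^{a+1/2}\to H^{b+1/2}$ is bounded from $\|\cdot\|_{a,\tau}$ to $\|\cdot\|_{b,\tau}$, uniformly in $\tau$.
\item[(K2)] $\|f\|_{a+\mu/2}^2\simeq\int_0^1\tau^{-2\mu-1}\|f\|_{a,\tau}^2\,d\tau$ for $0<\mu<1$, and $\|f\|_{a+1/2}\simeq\sup_\tau\tau^{-1}\|f\|_{a,\tau}$.
\item[(K3)] A bounded set is precompact in $H^a$ if and only if $\|f\|_{a,\tau}\to0$ uniformly on it as $\tau\to0$.
\item[(K4)] $\|fg\|_{a,\tau}\le C\|f\|_{L^\infty}\|g\|_{a,\tau}+C\|g\|_{L^\infty}\|f\|_{a,\tau}$ for $a>0$.
\end{itemize}
For (K4), apply (K1) to each term of Bony's decomposition of $fg$.

\begin{proposition}[{\cite[Theorem 3.14]{BCD}}]\label{transport}
Let $r>\frac52$, let $V\in L^\infty([0,T];H^r(B))$ be tangent to $S$, and let $\gamma$ be its flow. For $0\le a\le r$, composition with $\gamma(t)$ or $\gamma(t)^{-1}$ is bounded on $H^a(B)$, by a constant depending only on $a$, $r$, $T$ and the norm of $V$.
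\end{proposition}

The cited result is on $\RR^3$. It applies after extending $V$, because the flow preserves $B$. Next is a special case of Kato's theorem \cite[Theorem 6.1]{Ka}; see also \cite[Section 5.4]{Pa}.

\begin{theorem}\label{Kato}
Let $X_1\subset X_0$ be densely embedded Hilbert spaces, and let $\sJ(t):X_1\to X_0$, $0\le t\le T$, be a $C^1$ family of isomorphisms. Suppose that $\sJ(t)$ is skew-symmetric for an equivalent inner product on $X_0$, and that the corresponding norms satisfy $|Z|_t\le e^{c|t-t'|}|Z|_{t'}$. Then $\dot Z=\ve^{-1}\sJ Z$ has a propagator $\cU(t,t')$, $t'\le t$, strongly continuous in $X_0$ and in $X_1$, and $|\cU(t,t')Z|_t\le e^{cT}|Z|_{t'}$. Strong solutions of the inhomogeneous equation are given by Duhamel's formula. If $Z(t)=\cU(t,t')Z(t')$ with $Z(t')\in X_1$, then
\begin{equation}\label{Volterra}
\sJ(t)Z(t)=\cU(t,t')\sJ(t')Z(t')+\int_{t'}^t\cU(t,t'')\dot\sJ(t'')Z(t'')\,dt''.
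\end{equation}
\end{theorem}

\begin{theorem}[{Coutand and Shkoller \cite[Theorems 1.1 and 1.3]{CS}}]\label{CSthm}
Let $\kappa>0$, let $\Ga(0)$ be of class $H^{11/2}$, and let $u(0)\in H^{9/2}$ be divergence free. Then \eqref{eulerian} has a solution on some time interval, on which $u$, $p$ and $\Ga(t)$ are bounded in $H^{9/2}$, $H^4$ and $H^{11/2}$, respectively.
\end{theorem}

\begin{theorem}[{Siegel \cite{Si}; see \cite[Theorem IX.4.3]{Sil}}]\label{Siegel}
If $f$ is a cubic polynomial with integer coefficients and distinct roots, then $y^2=f(x)$ has finitely many solutions in integers.
\end{theorem}

\section{The space of admissible states}\label{sec_states}

In sections \ref{sec_states}--\ref{sec_uniform} we assume that $\frac52<r\le s+2$ and that the states considered are admissible, with
\[
\|U\|_r\le M .
\]
Constants may depend on $M$, $r$, $s$ and $T$, but never on $\ve$ or $\tau$. We write $\Phi=\Phi_\rho$. By Moser's estimate,
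\begin{equation}\label{geom}
\|D\Phi-I\|_{r+1/2}+\|(D\Phi)^{-1}-I\|_{r+1/2}+\|N-\theta\|_r+\big\||\II|^2-2\big\|_{r-1}\le C\ve .
\end{equation}
In particular $\nabla$ has coefficients in $H^{r+1/2}(B)$, and $\nt$ has coefficients in $H^r(S)$. The mean curvature of $\Ga_\rho$ is
\[
\cA=\frac2{\sqrt{R^2+|\nabla_S\rho|^2}}-\frac1R\dive_S\frac{\nabla_S\rho}{\sqrt{R^2+|\nabla_S\rho|^2}} .
\]
Hence
\begin{equation}\label{w}
w:=\ve^{-1}(\cA-2)=\cE h-3h,\qquad\cE=1-\Delta_S+e_2:\nabla_S^2+e_1\cdot\nabla_S+e_0,
\end{equation}
where the $e_j$ are smooth functions of $(\theta,\rho,\nabla_S\rho)$ that vanish when $\rho$ and $\nabla_S\rho$ do.

The operators $-\Delta_\Ga-2$ and $\cN$ are not positive, so we correct them by an operator of finite rank. Let $\chi_0=1$ and $\chi_i=x_i|_\Ga$ for $i=1,2,3$. Define
\[
\Pi f=\sum_{i=0}^3\langle f,\chi_i\rangle\chi_i,\qquad\sA=-\Delta_\Ga-2+\Pi,\qquad\sN=\cN+\Pi,\qquad\sT=\sA\sN .
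\]
Both $\sA$ and $\sN$ are symmetric for $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{elliptic}
If $c_0$ is small enough, then $\langle\sA f,f\rangle\simeq\|f\|_1^2$ and $\langle\sN f,f\rangle\simeq\|f\|_{1/2}^2$. The following maps are isomorphisms, with norms and inverse norms at most $C$:
\begin{align*}
f\mapsto(\Delta f,f|_\Ga)&:H^b(B)\to H^{b-2}(B)\times H^{b-1/2}(S), && 2\le b\le r+\tfrac32,\\
\cE&:H^b(S)\to H^{b-2}(S), && 2\le b\le r+\tfrac32,\\
\sA&:H^b(S)\to H^{b-2}(S), && 1\le b\le r,\\
\sN&:H^b(S)\to H^{b-1}(S), && \tfrac32\le b\le r .
\end{align*}
The map $\cD X=(\curl X,\dive X,X\cdot N)$ has a linear left inverse, independent of $b$, which is bounded by $C$ from $H^{b-1}(B)\times H^{b-1}(B)\times H^{b-1/2}(S)$ to $H^b(B)$ for $2\le b\le r+\frac12$.
\end{lemma}

\begin{proof}
First let $\rho=0$. Then $\Pi$ equals $4\pi$ on $\cY_0$, equals $4\pi/3$ on $\cY_1$, and vanishes on the other $\cY_l$. So $\sA$ and $\sN$ are positive multipliers of the stated orders. The Dirichlet problem is classical. A left inverse of $\cD$ is obtained from the boundary value problem for the Hodge Laplacian with absolute boundary conditions, which is uniquely solvable on the ball \cite[Section 5.9]{Ta}.

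For general $\rho$, the two quadratic forms change by a relative amount $O(c_0)$; for $\sN$ this follows from Dirichlet's principle. Compose each operator with its (left) inverse at $\rho=0$, and write the result as $I+\mathcal K$. The changes in the coefficients are $O(c_0)$ in $H^3(B)$ or $H^{5/2}(S)$, and are bounded by $C$ in $H^{r+1/2}(B)$ or $H^r(S)$. The contribution of $\Pi$ is of lower order. By \eqref{mult}, $\mathcal K$ has norm $O(c_0)$ at the smallest exponent $b_0$ of the range. By \eqref{tame} and interpolation, at the other exponents
\[
\|\mathcal Kf\|_b\le C_sc_0\|f\|_b+C\|f\|_{b-\delta}\le\tfrac12\|f\|_b+C\|f\|_{b_0},
\]
where $C_s$ depends only on $s$. Thus $\|\mathcal K^nf\|_b\le C(n+1)2^{-n}\|f\|_b$, and the Neumann series converges. The Dirichlet problem is treated first. It yields the same kind of bound for the change in $\cH$, and hence in $\cN$.
\end{proof}

For a pair $U=(h,u)$ write $Qu=Dg$, and define $z(U)\in\cZ^r$ by
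\[
z(U)_l=\sqrt{(l-1)(l+2)}\,h_l+i\sqrt l\,(g|_S)_l,\qquad l\ge2 .
\]
This map is bounded on every $H^a$, $a\ge1$, and $z((0,\vt_0)+\cW\xi_0)=\xi_0$. We also use the Piola transform $\hat u=(\det D\Phi)(D\Phi)^{-1}u$. It is divergence free in the coordinates of $B$ exactly when $u$ is divergence free in $\Om_\rho$.

\begin{lemma}\label{states}
(a) $\|U-(0,Pu)-\cW z(U)\|_r\le C\ve$, and $\int_Sh=O(\ve)$.

(b) For fixed $\ve$, an admissible state in $H^s$ with $\|\rho\|_{7/2}<c_0$ is a limit in $H^s$ of smooth admissible states.

(c) If $\frac52<\si\le s$, $\xi_0\in\cZ^\si$ and $\ve_n\to0$, there are smooth states, admissible for $\ve=\ve_n$, which converge to $(0,\vt_0)+\cW\xi_0$ in $H^\si$.
\end{lemma}

\begin{proof}
The first two conditions in \eqref{normal} say that $\int_S(R^3-1)=0$ and $\int_SR^4\theta=0$. So $h_0$ and $h_1$ are $O(\ve)$. The third gives $\int_Sg\,\theta=\int_Bu=O(\ve)$. By \eqref{geom}, the divergence of $u$ in the coordinates of $B$ is $O(\ve)$ in $H^{r-1}$. So $g$ is within $O(\ve)$ in $H^{r+1}$ of the harmonic extension of its trace. This proves (a).

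For (b) start from $(h,\hat u)$, and for (c) start from $(0,\vt_0)+\cW\xi_0$. Approximate the first entry by a smooth function. Approximate the second by a smooth divergence free field on $B$, by dilating and mollifying. The linearization of the two constraints on $\rho$ is invertible on $\cY_0\oplus\cY_1$, so by the implicit function theorem they can be restored by adding an element of this space. Then undo the Piola transform and subtract the mean velocity. The corrections are bounded by a multiple of the approximation error in (b), and of this error plus $\ve_n$ in (c).
\end{proof}

\section{Geometry of the boundary and a system for the curvature}\label{sec_system}

We call a solution \emph{regular} if it is of class $H^{9/2}$. This is enough regularity for the computations of this section, which follow \cite{SZ}. Along a solution, the kinematic condition reads
\begin{equation}\label{kin}
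\dot\rho=u\cdot(\theta-R^{-1}\nabla_S\rho).
\end{equation}
On $B$ we have
\begin{equation}\label{V}
D_t=\partial_t+V\cdot D,\qquad V=(D\Phi)^{-1}(u-\dot\Phi),\qquad\eta=\Phi\circ\gamma,
\end{equation}
where $V$ is tangent to $S$ and $\gamma$ is its flow. By \eqref{geom} and \eqref{kin}, $V$ is obtained from $u$ by a linear operator bounded on $H^r$ and on $H^{r+1/2}$.

On $\Ga$ the area element satisfies $D_t\,d\Ga=(\dive_\Ga u)\,d\Ga$, and
\begin{equation}\label{comm}
D_tN_i=-N_k\nt_iu_k,\qquad[D_t,\nt_i]=\big(N_iN_k\nt_ju_k-\nt_iu_j\big)\nt_j .
\end{equation}
Since $\cA=\nt_iN_i$, it follows that
\[
y:=D_t\cA=\cL u,\qquad\text{where}\quad\cL X=-N\cdot\Delta_\Ga X-2\,\II:\nt X .
\]
The identity $\Delta_\Ga N=\nt\cA-|\II|^2N$ gives a second form of $\cL$:
\begin{equation}\label{L2}
\cL X=-(\Delta_\Ga+|\II|^2)(X\cdot N)+X\cdot\nt\cA .
\end{equation}

\begin{proposition}\label{system}
For a regular solution,
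\begin{equation}\label{wy}
D_tw=\ve^{-1}y,\qquad D_ty=-\ve^{-1}\sT w+F,\qquad\|F\|_{r-5/2,\tau}\le C(\|U\|_{r,\tau}+\tau).
\end{equation}
\end{proposition}

\begin{proof}
The first equation is the definition of $y$. Write $p=p_0+2\kappa+\ve^{-1}\cH w$, where $\Delta p_0=-\partial_iu_j\partial_ju_i$ and $p_0|_\Ga=0$. Then
\[
D_ty=-\ve^{-1}\cL\nabla\cH w-\cL\nabla p_0+[D_t,\cL]u .
\]
Apply \eqref{L2} to $X=\nabla\cH w$, and use $\nt\cA=\ve\nt w$ and $\sT=-(\Delta_\Ga+2)\cN+\Pi\cN+\sA\Pi$. This gives the second equation, with
\[
F=\ve^{-1}(\Pi\cN w+\sA\Pi w)+\ve^{-1}(|\II|^2-2)\cN w-|\nt w|^2-\cL\nabla p_0+[D_t,\cL]u .
\]
We estimate the five terms in order. By \eqref{w}, $\|w\|_{r-1}\le C$ and $\|w\|_{r-1,\tau}\le C\|U\|_{r,\tau}$. A term bounded in $H^{r-2}$ contributes at most $C\tau$.

We have $\cN\chi_0=0$, $\cN\chi_i=N_i$ and $\int_\Ga N=\int_\Ga\cA N=0$. Hence $\Pi\cN w=0$. By \eqref{w}, $\langle w,\chi_i\rangle$ is within $O(\ve)$ of $-2\int_Sh$ if $i=0$, and of $0$ if $i\ge1$. So $\langle w,\chi_i\rangle=O(\ve)$ by lemma \ref{states}. Since $\sA\chi_i$ is bounded in $H^{r-2}$, so is the first term.

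The second term is bounded in $H^{r-2}$, by \eqref{geom} and lemma \ref{elliptic}.

For the third, $\nt w$ is bounded in $H^{r-2}$. As $r>\frac52$, \eqref{prod} shows that multiplication by it maps $H^{r-2}$ to $H^{r-5/2}$ and $H^{r-3/2}$ to $H^{r-2}$. By (K1), this term contributes at most $C\|w\|_{r-1,\tau}$.

For the fourth, (K4) and lemma \ref{elliptic} give $\|p_0\|_{r+1,\tau}\le C\|u\|_{r,\tau}$. It remains to note that $\cL$ maps $H^b(S)$ to $H^{b-2}(S)$ for $b=r-\frac12$ and $b=r$.

By \eqref{comm}, the fifth term is a sum of products of the types $\nt u\,\nt\nt u$ and $\nt N\,\nt u\,\nt u$, with coefficients polynomial in $N$. The factor $\nt u$ is bounded in $H^{r-3/2}(S)$, and $r-\frac32>1$. So the first type contributes at most $C\|u\|_{r,\tau}$, and the second is bounded in $H^{r-3/2}$.
\end{proof}

\begin{lemma}\label{commutators}
For a regular solution, $\|[D_t,\sT]f\|_{b-3}\le C\|f\|_b$ if $2\le b\le r-\frac12$. If $D_tf=0$, then
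\[
\Big|\frac d{dt}\langle\sN f,f\rangle\Big|\le C\|f\|_{1/2}^2,\qquad\Big|\frac d{dt}\langle\sA^{-1}f,f\rangle\Big|\le C\|f\|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
The commutator $[D_t,\Pi]$ is bounded from $H^{-1}$ to $H^{r-1/2}$, since $D_t\chi_0=0$ and $D_t\chi_i=u_i$. The coefficients of the commutator in \eqref{comm} lie in $H^{r-3/2}(S)$. Therefore $[D_t,\sA]$ maps $H^b$ to $H^{b-2}$ for $1\le b\le r-\frac12$. The case $b=1$ gives the last inequality, because
\[
\frac d{dt}\langle\sA^{-1}f,f\rangle=-\big\langle[D_t,\sA]\sA^{-1}f,\sA^{-1}f\big\rangle+\big\langle(\dive_\Ga u)\sA^{-1}f,f\big\rangle .
\]
Let $\phi=[D_t,\cH]f$ and $E_{ij}=\partial_iu_j+\partial_ju_i$. Then $\phi|_\Ga=0$ and $\Delta\phi=\dive(E\nabla\cH f)$. For $2\le b\le r-\frac12$, the matrix $E\in H^{r-1}(B)$ multiplies $H^{b-1/2}(B)$, so $\|\phi\|_{b+1/2}\le C\|f\|_b$. Hence
\[
[D_t,\cN]f=D_tN\cdot\nabla\cH f+N\cdot\nabla\phi-N_i\,\partial_iu_j\,\partial_j\cH f
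\]
is bounded in $H^{b-1}$ by $C\|f\|_b$. The first claim follows from $[D_t,\sT]=[D_t,\sA]\sN+\sA[D_t,\sN]$.

Finally, let $D_tf=0$. Then $\nabla\phi$ is orthogonal to $\nabla\cH f$ in $L^2(\Om)$, so the derivative of $\langle\cN f,f\rangle=\int_\Om|\nabla\cH f|^2$ is $-\int_\Om E\nabla\cH f\cdot\nabla\cH f$. This is $O(\|f\|_{1/2}^2)$.
\end{proof}

\section{Estimates uniform in $\kappa$}\label{sec_uniform}

Let $U$ be a regular solution on a subinterval $[0,T']$ of $[0,T]$, with $\|U\|_r\le M$. Put
\[
\sX^b=H^b(S)\times H^{b-3/2}(S),\qquad\sJ(f,g)=(g,-\sT f).
\]
By lemma \ref{elliptic}, $\sJ:\sX^b\to\sX^{b-3/2}$ is an isomorphism for $2\le b\le r-\frac12$.

\begin{proposition}\label{linear}
The equation $D_tZ=\ve^{-1}\sJ Z$ has a propagator $\cU(t,t')$ that is bounded on $\sX^b$, uniformly in $\ve$, for $\frac12\le b\le r-\frac12$.
\end{proposition}

\begin{proof}
In Lagrangian coordinates on $\Ga$, $D_t$ becomes $\partial_t$. Since the solution is regular, this change of coordinates preserves $\sX^{1/2}$ and $\sX^2$, and $\sJ$ becomes a $C^1$ family of operators from $\sX^2$ to $\sX^{1/2}$. The norm
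\[
|(f,g)|_t^2=\langle\sN f,f\rangle+\langle\sA^{-1}g,g\rangle
\]
does not depend on coordinates. By lemma \ref{elliptic} it is uniformly equivalent to the norm of $\sX^{1/2}$, and $\sJ$ is skew-symmetric for it. By lemma \ref{commutators}, theorem \ref{Kato} applies with $c\le C$. This proves the claim for $b=\frac12$.

Now let $2\le b\le r-\frac12$, and assume the claim for $b-\frac32$. By \eqref{Volterra}, $\sJ Z$ solves a linear Volterra equation with kernel $\cU\,[D_t,\sJ]\sJ^{-1}$. Here
\[
[D_t,\sJ]\sJ^{-1}(f,g)=\big(0,[D_t,\sT]\sT^{-1}g\big).
\]
This operator is bounded by $C$ on $\sX^{b-3/2}$ and on $\sX^{1/2}$, by lemma \ref{commutators}. The equation has a unique solution in $\sX^{1/2}$, and solving it by iteration bounds $\sJ Z$ in $\sX^{b-3/2}$. So the claim holds for $b$.

In this way we obtain $b=2$. Interpolation gives $\frac12\le b\le2$, and induction gives the rest.
\end{proof}

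Let $\omega=\curl u$ and $X_\tau=\|w\|_{r-1,\tau}+\|y\|_{r-5/2,\tau}+\|\omega\|_{r-1,\tau}$.

\begin{lemma}\label{equiv}
$X_\tau\le C\|U\|_{r,\tau}$ and $\|U\|_{r,\tau}\le C(X_\tau+\tau)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{w}, $y=\cL u$ and (K1). For the second, $\cE h=w+3h$, and $h$ is bounded in $H^{r-1/2}$. So $\|h\|_{r+1,\tau}\le C(X_\tau+\tau)$ by lemma \ref{elliptic}. Next, \eqref{L2} gives
\[
\sA(u\cdot N)=y+(|\II|^2-2+\Pi)(u\cdot N)-u\cdot\nt\cA .
\]
The last two terms are bounded in $H^{r-2}$. Hence $\|u\cdot N\|_{r-1/2,\tau}\le C(X_\tau+\tau)$. Apply the left inverse of $\cD$ to $(\omega,0,u\cdot N)$.
\end{proof}

\begin{theorem}\label{apriori}
For $0\le t\le T'$ and $0<\tau\le1$ we have $\|U(t)\|_{r,\tau}\le C(\|U(0)\|_{r,\tau}+\tau)$.
\end{theorem}

\begin{proof}
Apply Duhamel's formula to \eqref{wy}, and use proposition \ref{linear} with $b=r-1$ and $b=r-\frac12$. The vorticity solves $D_t\omega=\omega\cdot\nabla u$, and $\|\omega\cdot\nabla u\|_{r-1,\tau}\le C\|u\|_{r,\tau}$ by (K4). To this equation apply \eqref{V} and proposition \ref{transport} with $a=r-1$ and $a=r-\frac12$. By (K1),
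\[
X_\tau(t)\le CX_\tau(0)+C\int_0^t(\|U(t')\|_{r,\tau}+\tau)\,dt'.
\]
All terms are finite, because $\|U\|_{r,\tau}\le M$. Lemma \ref{equiv} and Gronwall's inequality finish the proof.
\end{proof}

From now on we fix $r_0$ with $\frac52<r_0<\min\{s,3\}$.

\begin{corollary}\label{propagate}
Let $r_0\le\si\le s+2$. Let $U$ be a regular solution on $[0,T']\subset[0,T]$ with $\|U\|_{r_0}\le M$ and $\|U(0)\|_\si\le A$. Then
\begin{equation}\label{bounds}
\|U(t)\|_\si\le C,\qquad\|U(t)\|_{\si,\tau}\le C(\|U(0)\|_{\si,\tau}+\tau),
\end{equation}
where $C$ depends on $M$, $A$, $T$ and the exponents only. In particular, if the initial states of a family of such solutions form a precompact subset of $H^\si$, then so do all their values.
\end{corollary}

\begin{proof}
By theorem \ref{apriori} and (K2), a bound in $H^r$ on $[0,T']$ and an initial bound in $H^{r'}$, $r<r'\le r+\frac12$, give a bound in $H^{r'}$ on $[0,T']$. Finitely many steps lead from $r_0$ to $\si$. Then use theorem \ref{apriori} with $r=\si$, and (K3).
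\end{proof}

\section{Uniqueness and continuation}\label{sec_unique}

In this section $\kappa$ is fixed. The next proof is a relative energy argument, of the kind used for other free boundary problems in \cite{FH,IPTT}.

\begin{proposition}\label{unique}
Two solutions of class $H^r$, $r>\frac52$, with the same initial state coincide.
\end{proposition}

\begin{proof}
Denote the solutions by subscripts $1$ and $2$. In this proof, functions on the drops are not pulled back to $B$, and constants may depend on $\kappa$ and on both solutions. We write points as $\varrho\theta$.

The Piola transform $\hat u_1$ is the curl of a field obtained from it by a linear operator that gains one derivative \cite{CM}. Extend that field, $\Phi_{\rho_1}-\id$ and $p_1\circ\Phi_{\rho_1}$ to $2B$ by a linear extension operator, and transform back. We obtain extensions $\tilde u$, $\tilde p$ of $u_1$, $p_1$ to the ball $\frac32B$, with $\dive\tilde u=0$. The functions $\tilde u$, $\partial_t\tilde u$, $\tilde p$ are bounded in $H^r$, $H^{r-3/2}$, $H^{r-1/2}$, respectively. So $f=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+\nabla\tilde p$ is bounded in $H^{r-3/2}$ and vanishes in $\Om_1$.

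Let $v=u_2-\tilde u$ and $q=(R_2^3-R_1^3)/3$, and define $j$ on $S$ by $j\,d\theta=v\cdot N_2\,d\Ga_2$. Write $\|v\|=\|v\|_{L^2(\Om_2)}$. As $v$ is divergence free, $\|j\|_{-1/2}\le C\|v\|$. Subtracting the equations,
\begin{equation}\label{rel}
\frac12\frac d{dt}\|v\|^2=-\int_{\Om_2}v\cdot(v\cdot\nabla\tilde u+f)-\int_S(p_2-\tilde p)|_{\Ga_2}\,j .
\end{equation}
We have $\nabla f\in L^k$ for some $k>2$, and $H^1(S)$ embeds in every $L^{k'}$ with $k'<\infty$. Integrating along rays from $\Ga_1$ and using H\"older's inequality, we get $\|f\|_{L^2(\Om_2)}\le C\|q\|_1$.

For $0\le\mu\le1$ consider the graph $\varrho=R^{(\mu)}$, where $(R^{(\mu)})^3=(1-\mu)R_1^3+\mu R_2^3$. The flux of $u_i$ through $\Ga_i$ per unit solid angle is $R_i^2\dot R_i$. Integrating $\dive\tilde u=0$ along rays from $\Ga_1$ to $\Ga_2$ gives
\[
j=\dot q+\dive_S(qW),\qquad W=\int_0^1\frac{\tilde u^{\tan}(R^{(\mu)}\theta)}{R^{(\mu)}}\,d\mu,
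\]
where $\tilde u^{\tan}$ is the part of $\tilde u$ orthogonal to $\theta$. The field $W$ is bounded in $H^{r-1/2}(S)$.

Regard the area as a functional of $R^3/3$. Its Euler--Lagrange expression is $\cA$, so $\cA_2-\cA_1$ is its Hessian, averaged over $\mu$ and applied to $q$. Also $\tilde p|_{\Ga_2}-\tilde p|_{\Ga_1}$ is $q$ times the average over $\mu$ of the traces of $\varrho^{-2}\partial_\varrho\tilde p$. Hence
\[
(p_2-\tilde p)|_{\Ga_2}=-\kappa\dive_S(a\nabla_Sq)+cq .
\]
Here $a$ is symmetric and uniformly positive, with bounded first derivatives in $t$ and $\theta$, and $c$ is bounded in $H^{r-2}$. By \eqref{prod}, $\|cq\|_{1/2}\le C\|q\|_1$. By \eqref{mult}, $\|q\dive_SW\|_1\le C\|q\|_1$. Integrating by parts, including in the term with $W\cdot\nabla_Sq$, we find
\[
\int_S(p_2-\tilde p)|_{\Ga_2}\,j=\frac\kappa2\frac d{dt}\int_Sa\nabla_Sq\cdot\nabla_Sq+O(\|q\|_1^2+\|v\|^2).
\]
Likewise $\frac d{dt}\|q\|_0^2=O(\|q\|_1^2+\|v\|^2)$. By \eqref{rel}, Gronwall's inequality applies to $\|v\|^2+\int_S(\kappa\,a\nabla_Sq\cdot\nabla_Sq+q^2)$, which vanishes at $t=0$.
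\end{proof}

\begin{lemma}\label{continue}
Let $\ve M<c_0$, and let $U_0$ be a smooth admissible state with $\|U_0\|_{r_0}<M$. There is a regular solution with initial state $U_0$ on an interval $[0,T']\subset[0,T]$, such that $\|U\|_{r_0}\le M$, and either $T'=T$ or $\|U(T')\|_{r_0}=M$.
\end{lemma}

\begin{proof}
The boundary given by theorem \ref{CSthm} remains a radial graph with $\|\rho\|_{7/2}<c_0$ for a short time, so that theorem gives a regular solution. By the equations, a regular solution is Lipschitz in time with values in $H^0$, and hence continuous in $H^{r_0}$. Let $T'$ be the supremum of the times in $[0,T]$ up to which a regular solution exists with $\|U\|_{r_0}<M$. These solutions agree, by proposition \ref{unique}. By corollary \ref{propagate}, $U$ is bounded in $H^{s+2}\subset H^{9/2}$ on $[0,T')$, so it extends to $[0,T']$. If $T'<T$ and $\|U(T')\|_{r_0}<M$, theorem \ref{CSthm} continues it further, a contradiction.
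\end{proof}

\section{The limit equations}\label{sec_limit}

Let $\frac52<\si\le s$, and let $U$ be a solution of class $H^\si$ on $[0,T']\subset[0,T]$ with $\|U\|_\si\le M$. It need not be regular. Constants may now depend on $\vt$ as well.

\subsection{The slow part}

\begin{proposition}\label{slow}
On $[0,T']$ we have $\|Pu-\vt\|_0+\|\eta-\zeta\|_0\le C(\ve+\|Pu(0)-\vt_0\|_0)$.
\end{proposition}

\begin{proof}
In this proof all differential operators are those of $B$. Let $\alpha=(D\Phi)^Tu$ and $v=P\alpha$. Pull back the Euler equation for the one-form $u\cdot dx$ by $\Phi$. By Cartan's formula, $\dot\alpha+\curl\alpha\times V$ is a gradient. Hence
\[
\dot v+P(\curl v\times V)=0,\qquad\|\dot v\|_{\si-1}\le C .
\]
By \eqref{geom}, the fields $\alpha$, $\hat u$ and $V+\dot\Phi$ are all equal to $u+O(\ve)$ in $H^\si$. The field $\hat u$ is divergence free, and its normal component on $S$ is $R^2\dot R$. So $Q\hat u=\ve\,\partial_t\nabla\phi$, where $\phi$ is harmonic with normal derivative $(R^3-1)/(3\ve)$. This Neumann datum has mean zero, by \eqref{normal}. Let $\Xi=\nabla\phi-\ve^{-1}(\Phi-\id)$. Then
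\begin{equation}\label{Vsplit}
\|V-v-\ve\dot\Xi\|_\si\le C\ve,\qquad\|\Xi\|_\si\le C .
\end{equation}
Put $\tilde v=v+\ve P(\curl v\times\Xi)$, so that $\|\tilde v-v\|_{\si-1}\le C\ve$. Then
\[
\partial_t\tilde v=-P\big(\curl v\times(V-\ve\dot\Xi)\big)+\ve P(\curl\dot v\times\Xi)=-P(\tilde v\cdot\nabla\tilde v)+O(\ve)\quad\text{in }L^2 .
\]
Subtract the equation for $\vt$ and pair with $\tilde v-\vt$. This gives
\[
\frac d{dt}\|\tilde v-\vt\|_0\le\|\nabla\vt\|_{L^\infty}\|\tilde v-\vt\|_0+C\ve,
\]
which bounds $Pu-\vt$. Next, \eqref{Vsplit} gives $\partial_t(\gamma-\ve\,\Xi\circ\gamma)=v\circ\gamma+O(\ve)$ uniformly. Also $\|v\circ\gamma-\vt\circ\zeta\|_0\le C\|v-\vt\|_0+C\|\gamma-\zeta\|_0$. Gronwall's inequality bounds $\gamma-\zeta$, and $\eta=\gamma+O(\ve)$.
\end{proof}

\subsection{The waves}

Let $l\ge2$, let $Y\in\cY_l$ be real, and let $\psi=|x|^lY(x/|x|)$, a harmonic polynomial. From \eqref{eulerian} we get the exact identities
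\begin{equation}\label{moments}
\frac d{dt}\int_\Om\psi=\int_\Om u\cdot\nabla\psi,\qquad\frac d{dt}\int_\Om u\cdot\nabla\psi=\int_\Om\nabla^2\psi(u,u)-\kappa G(\rho),
\end{equation}
where
\[
G(\rho)=\int_\Ga\cA\,N\cdot\nabla\psi=\int_\Ga(\cA-2)N\cdot\nabla\psi=-\int_\Ga\nabla^2\psi(N,N).
\]
The last expression shows that $G$ is smooth near $0$ in $C^1(S)$. The middle one and \eqref{w} show that $G(0)=0$ and that its linear part is $\la_l^2\int_S\rho Y$. The linear part of $\int_{\Om_\rho}\psi$ is $\int_S\rho Y$. Therefore
\[
\la_l^2\int_{\Om_\rho}\psi-G(\rho)=\mathsf q_Y(\rho,\rho)+O(\|\rho\|_{C^1}^3)
\]
for a bounded symmetric bilinear form $\mathsf q_Y$ on $C^1(S)$, which is linear in $Y$. Define a bilinear map $\cQ_l$ with values in $\cY_l$ by
\[
\int_S\cQ_l\big((h,u),(h',u')\big)\,Y=\int_B\nabla^2\psi(u,u')+\mathsf q_Y(h,h'),
\]
and extend it complex bilinearly. Consider
\[
Z=\frac1{\sqrt l}\Big(\frac{\la_l}\ve\int_\Om\psi+i\int_\Om u\cdot\nabla\psi\Big)=\int_Sz(U)\,Y+O(\ve).
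\]
By \eqref{moments}, $\dot Z=-i\la_l\ve^{-1}Z+il^{-1/2}\int_S\cQ_l(U,U)Y+O(\ve)$. Hence the filtered amplitude $\xi^\ve(t)=e^{it\La/\ve}z(U(t))$ satisfies
\begin{equation}\label{filtered}
\xi^\ve_l(t)=\xi^\ve_l(0)+\frac i{\sqrt l}\int_0^te^{i\la_lt'/\ve}\cQ_l\big(U(t'),U(t')\big)\,dt'+O(\ve),
\end{equation}
with a constant depending on $l$.

For $\xi\in\cZ^\si$ and $a\ge2$ let
\[
U^a=\frac12\Big(\frac{\xi_a}{\sqrt{(a-1)(a+2)}},\ -\frac i{\sqrt a}\nabla\big(|x|^a\xi_a(x/|x|)\big)\Big),
\]
so that $\cW(e^{-it\La/\ve}\xi)=\sum_a\big(e^{-i\la_at/\ve}U^a+e^{i\la_at/\ve}\overline{U^a}\big)$. The \emph{resonant system} is
\begin{equation}\label{res}
\dot\xi_l=\frac i{\sqrt l}\Big(2\cQ_l\big((0,\vt),U^l\big)+\sum_{\la_a+\la_b=\la_l}\cQ_l(U^a,U^b)+2\sum_{\la_a-\la_b=\la_l}\cQ_l(U^a,\overline{U^b})\Big),\qquad l\ge2 .
\end{equation}
For square-free $d\ge1$, the \emph{class} $\cS_d$ is the set of $l\ge2$ such that $\la_l$ is an integer multiple of $\sqrt d$. The classes partition $\{2,3,\dots\}$.

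\begin{lemma}\label{classes}
Every class is finite, and the three degrees in a relation $\la_a+\la_b=\la_c$ belong to one class. Consequently:

(a) a solution of \eqref{res} is determined by its initial value;

(b) a solution that vanishes on a class at $t=0$ vanishes on it for all $t$;

(c) the sum of two solutions supported in disjoint sets of classes is a solution.
\end{lemma}

\begin{proof}
If $\la_l=k\sqrt d$, then $(dk)^2=d\,l(l-1)(l+2)$. So $\cS_d$ is finite by theorem \ref{Siegel}. If $\la_a+\la_b=\la_c$, squaring shows that $\la_a\la_b$ is rational. So $a$ and $b$ lie in the same class, and then so does $c$. Thus \eqref{res} splits into independent finite systems of ordinary differential equations, one for each class. Each has a polynomial right side that vanishes at $0$ and has coefficients continuous in $t$. This gives (a)--(c).
\end{proof}

\begin{proposition}\label{limit}
Let $\ve_n\to0$, and let $U_n$ be solutions on $[0,T_n]\subset[0,T]$, with $T_n\to T'$, whose values form a precompact subset of $H^\si$. Suppose that $U_n(0)\to(0,\vt_0)+\cW\xi_0$ in $H^\si$. Then \eqref{res} has a solution $\xi\in C([0,T'];\cZ^\si)$ with $\xi(0)=\xi_0$ and $\|\xi(t)\|_0=\|\xi_0\|_0$. Extending it as a constant after $T'$, we have
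\begin{equation}\label{approx}
\sup_{t\le T_n}\big\|U_n(t)-(0,\vt(t))-\cW\big(e^{-it\La/\ve_n}\xi(t)\big)\big\|_\si\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By proposition \ref{slow} and precompactness, $\sup_{t\le T_n}\|Pu_n-\vt\|_\si\to0$. Extend the filtered amplitudes $\xi^{\ve_n}$ as constants after $T_n$. Their values form a precompact subset of $\cZ^\si$, by (K3), because $e^{it\La}$ is an isometry of every $\cZ^a$. By \eqref{filtered}, each component is within $O(\ve_n)$ of a function that is Lipschitz uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $\cZ^\si$ to a continuous curve $\xi$. Lemma \ref{states}(a) gives \eqref{approx} along this subsequence.

Insert \eqref{approx} in \eqref{filtered}. Replacing $\xi$ by its part of degree at most $L$ causes an error that tends to zero as $L\to\infty$, uniformly in $n$ and $t$. What is left is a finite sum of integrals of continuous functions against exponentials $e^{i\mu t'/\ve_n}$. By the Riemann--Lebesgue lemma, only the terms with $\mu=0$ survive. Since $\la_l$ is positive and strictly increasing, these are the terms in \eqref{res}. By lemma \ref{classes}(a), the limit does not depend on the subsequence.

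Finally, the energy $\frac12\int_\Om|u|^2+\kappa(|\Ga|-4\pi)$ is conserved. As $|\Om|=|B|$,
\[
|\Ga|-4\pi=\frac12\int_S(|\nabla_S\rho|^2-2\rho^2)+O(\|\rho\|_{C^1}^3).
\]
So the energy equals $\frac12\|Pu\|_0^2+\frac12\|z(U)\|_0^2+O(\ve)$. In the limit, $\|\vt\|_0^2+\|\xi\|_0^2$ is constant. Since $\|\vt\|_0$ is constant, so is $\|\xi\|_0$.
\end{proof}

\section{Proof of theorem \ref{main}: existence}\label{sec_exist}

Let $r_0<\si\le s$, and fix $C_0$ with $\|\cW z\|_{r_0}\le C_0\|z\|_{r_0}$. Given $m,A>0$, put
\[
M=\sup_{[0,T]}\|\vt\|_{r_0}+C_0m+1 .
\]
Consider regular solutions on intervals $[0,T']\subset[0,T]$ with $\|U\|_{r_0}\le M$, whose initial state is within distance $1$ in $H^\si$ of some $(0,\vt_0)+\cW\xi_0$ with $\|\xi_0\|_\si\le A$. By corollary \ref{propagate}, there is a constant $K(m,A)\ge A$ such that $\|z(U(t))\|_\si\le K(m,A)$ for all of them.

\begin{lemma}\label{bootstrap}
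Let $\|\xi_0\|_\si\le A$. Suppose that, for every $T'\in[0,T]$, each solution $\xi\in C([0,T'];\cZ^\si)$ of \eqref{res} with
\[
\xi(0)=\xi_0,\qquad\|\xi(t)\|_0=\|\xi_0\|_0,\qquad\|\xi(t)\|_\si\le K(m,A)
\]
satisfies $\|\xi(t)\|_{r_0}\le m$. Let $\ve_n\to0$, and let $U_{0n}$ be smooth admissible states converging to $(0,\vt_0)+\cW\xi_0$ in $H^\si$. Then, for large $n$, there is a regular solution on $[0,T]$ with initial state $U_{0n}$ and $\|U_n\|_{r_0}\le M$. Moreover, \eqref{res} has a solution in $C([0,T];\cZ^\si)$ with initial value $\xi_0$.
\end{lemma}

\begin{proof}
The hypothesis with $T'=0$ gives $\|U_{0n}\|_{r_0}<M$ for large $n$. Let $U_n$ be the solution on $[0,T_n]$ given by lemma \ref{continue}. By corollary \ref{propagate}, the values of these solutions form a precompact subset of $H^\si$. Suppose that $T_n<T$ along a subsequence, with $T_n\to T'$. Proposition \ref{limit} gives a solution $\xi$ on $[0,T']$ to which the hypothesis applies. By \eqref{approx},
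\[
M=\|U_n(T_n)\|_{r_0}\le\sup_{[0,T]}\|\vt\|_{r_0}+C_0m+o(1)=M-1+o(1),
\]
a contradiction. So $T_n=T$ for large $n$. The last claim follows from proposition \ref{limit}, since a sequence $U_{0n}$ exists by lemma \ref{states}(c).
\end{proof}

\begin{proposition}\label{global}
For every $\xi_0\in\cZ^\si$, the hypothesis of lemma \ref{bootstrap} holds for some $m$ and $A$.
\end{proposition}

\begin{proof}
Let $A=\|\xi_0\|_\si+1$, and choose $L$ so large that
\[
(1+L)^{r_0-\si}K(1,A)\le1 .
\]
Write $\xi_0=\xi_0'+\xi_0''$, where $\xi_0'$ is the part supported in the classes that meet $\{2,\dots,L\}$. By lemma \ref{classes}, these classes contain only degrees up to some finite $L'$.

A solution starting from $\xi_0'$ stays supported in degrees at most $L'$. If it conserves the $L^2$ norm, its $H^{r_0}$ norm is at most $(1+L')^{r_0}A$. So lemma \ref{bootstrap} applies to $\xi_0'$ with $m=(1+L')^{r_0}A$. It gives a solution $\xi'$ on $[0,T]$.

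A solution starting from $\xi_0''$ stays supported in degrees greater than $L$. If its $H^\si$ norm is at most $K(1,A)$, then its $H^{r_0}$ norm is at most $1$, by the choice of $L$. So lemma \ref{bootstrap} applies to $\xi_0''$ with $m=1$. It gives a solution $\xi''$ on $[0,T]$.

By lemma \ref{classes}, $\xi'+\xi''$ is a solution on $[0,T]$ with initial value $\xi_0$, and every solution with this initial value is a restriction of it. So the hypothesis holds for $\xi_0$ with $m=1+\sup_{[0,T]}\|\xi'+\xi''\|_{r_0}$.
\end{proof}

We can now prove part 1) of theorem \ref{main}. Let $A_0=1+\sup_\kappa\|U_{0\kappa}\|_s$. We claim that there are $M,\delta>0$ such that every smooth admissible state $U_0$ with
\[
\ve\le\delta,\qquad\|U_0\|_s\le A_0,\qquad\|Pu_0-\vt_0\|_0\le\delta
\]
gives rise to a regular solution on $[0,T]$ with $\|U\|_{r_0}\le M$. If not, take a counterexample for each pair $M=n$, $\delta=1/n$. Fix $\si\in(r_0,s)$. A subsequence of these states converges in $H^\si$, and by lemma \ref{states}(a) the limit has the form $(0,\vt_0)+\cW\xi_0$. This contradicts proposition \ref{global} and lemma \ref{bootstrap}.

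Now fix a large $\kappa$. By lemma \ref{states}(b), $U_{0\kappa}$ is a limit in $H^s$ of smooth admissible states to which the claim applies. By corollary \ref{propagate}, the corresponding solutions satisfy \eqref{bounds} with $\si=s$, and they take values in a precompact subset of $H^s$. For this fixed $\kappa$ they are uniformly Lipschitz in time with values in $H^0$. So a subsequence converges in $C([0,T];H^s)$. The limit $U_\kappa$ is a solution of class $H^s$, and it satisfies \eqref{bounds} with $\si=s$ and $C$ independent of $\kappa$. It is unique by proposition \ref{unique}, and \eqref{rate} is proposition \ref{slow}. \qed

\section{Proof of theorem \ref{main}: convergence}\label{sec_conv}

It suffices to argue along an arbitrary sequence $\kappa\to\infty$. The limit of $U_{0\kappa}$ has the stated form by lemma \ref{states}(a). By \eqref{bounds} and (K3),
\begin{equation}\label{compact}
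\lim_{\tau\to0}\ \sup_{\kappa,t}\|U_\kappa(t)\|_{s,\tau}=0 .
\end{equation}
So proposition \ref{limit} applies with $\si=s$ and $T_n=T$. Together with lemma \ref{classes}, it gives the assertions about $\xi$, and \eqref{convU}.

We turn to the motions. The fields $V_\kappa$ of \eqref{V} satisfy $\|V_\kappa\|_s\le C$ and $\|V_\kappa\|_{s,\tau}\le C\|U_\kappa\|_{s,\tau}$. By proposition \ref{transport}, composition with their flows $\gamma_\kappa$ is uniformly bounded on $H^a$ for $0\le a\le s$. In particular $\gamma_\kappa$ is bounded in $H^s$. Apply (K1) and (K4) to $\partial_tD\gamma_\kappa=(DV_\kappa\circ\gamma_\kappa)D\gamma_\kappa$. This gives
\[
\|D\gamma_\kappa(t)\|_{s-1,\tau}\le C\tau+C\int_0^t\big(\|U_\kappa\|_{s,\tau}+\|D\gamma_\kappa\|_{s-1,\tau}\big)\,dt'.
\]
By Gronwall's inequality, \eqref{compact} and (K3), the maps $\gamma_\kappa(t)$ form a precompact subset of $H^s$. Also $\|\eta_\kappa-\gamma_\kappa\|_s=\|(\Phi-\id)\circ\gamma_\kappa\|_s\le C\ve$. So the $L^2$ convergence in \eqref{rate} improves to $\gamma_\kappa\to\zeta$ and $\eta_\kappa\to\zeta$ in $C([0,T];H^s)$.

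Finally, $\dot\eta_\kappa=u_\kappa\circ\gamma_\kappa$, with $u_\kappa$ regarded as a field on $B$. For a fixed smooth $f$ we have $f\circ\gamma_\kappa\to f\circ\zeta$ in $C([0,T];H^s)$. Since composition is uniformly bounded on $H^s$, the same holds uniformly for $f$ in a compact subset of $H^s$. Hence $\dot\eta_\kappa-u_\kappa\circ\zeta\to0$ in $C([0,T];H^s)$. Composing the second component of \eqref{convU} with $\zeta$ completes the proof of \eqref{conveta}. \qed

\subsection{Proof of corollary \ref{sharp}}
(a) One direction is theorem \ref{main}. Conversely, suppose that the solutions are uniformly bounded in $H^s$ on $[0,T]$. Apply proposition \ref{slow} on compact subintervals of $[0,T]\cap[0,T_*)$. It shows that $\|\vt(t)\|_s\le\liminf_\kappa\|Pu_\kappa(t)\|_s\le C$ on that set. The $H^s$ norm of $\vt$ is unbounded near a finite $T_*$, so $T<T_*$.

(b) Choose $l$ and a real $Y\in\cY_l$ with $\int_S\xi_0Y\ne0$, and let $\psi$ be as in \eqref{moments}. With $J_0=\det D\eta_\kappa(0)=1+O(\ve)$,
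\[
\ve^{-1}\int_B(\psi\circ\eta_\kappa)J_0=\ve^{-1}\int_{\Om(t)}\psi=\int_Sh_\kappa Y+O(\ve).
\]
By \eqref{convU}, the oscillation of this function over $[0,2\pi\ve/\la_l]$ is bounded below. If $\eta_\kappa$ is replaced by $\zeta$, the left side becomes $\ve^{-1}\int_B(\psi\circ\zeta)(J_0-1)$, which varies by only $O(\ve)$ over that interval. The two functions differ by at most $C\ve^{-1}\|\eta_\kappa-\zeta\|_0$, and (b) follows.

(c) The map $\zeta$ preserves volume, and
\[
\|\cW_2z\|_0^2=\|\operatorname{Im}z\|_0^2=\frac12\|z\|_0^2-\frac12\operatorname{Re}\sum_l\int_Sz_l^2 .
\]
Take $z=e^{-it\La/\ve}\xi(t)$, and use \eqref{conveta} and the Riemann--Lebesgue lemma. If $\xi_0=0$, then $\xi=0$, and \eqref{conveta} gives $\dot\eta_\kappa\to\dot\zeta$. \qed

\subsection{Proof of corollary \ref{drop}}
Suppose there is a sequence of counterexamples with $\epsilon\to0$. The rescaling $(\rho,u)\mapsto(\rho(t/\epsilon),\epsilon^{-1}u(t/\epsilon))$ turns solutions with $\kappa=1$ into solutions with $\kappa=\epsilon^{-2}$, and conversely. The rescaled initial states are bounded in $H^s$. Since they are irrotational, $(D\Phi)^Tu_0$ is a gradient on $B$, so $Pu_0=O(\epsilon)$ by \eqref{geom}. Theorem \ref{main} applies with $\vt_0=0$ and $T_*=\infty$. It gives solutions on $[0,T]$ for small $\epsilon$, and undoing the rescaling yields a contradiction. \qed

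\end{document}
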